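# Transport in a weakly interacting Fermi gas with error bounds uniform in temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the kinetic equations for the shear viscosity, thermal conductivity and spin diffusivity of the unpolarized Fermi gas with weak contact interactions. The error of our expansion is proved to decay faster than any exponential of its order $n$, uniformly from the Fermi liquid to the Boltzmann gas, and every order comes with an upper and a lower bound. The polynomial expansion used so far gives only lower bounds and converges as $1/n^2$ at low temperature. The main step is to prove that, at every temperature, the collision operator lies between two explicit multiples of the damping rate. We also obtain the terms linear in $T/T_{\rm F}$ with a controlled remainder. They show that the relaxation-time approximation to the viscosity is worse at small nonzero temperature than in the Fermi liquid limit.

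## Introduction

A single kinetic equation governs the two-component Fermi gas with weak contact interactions throughout its normal phase. Its shear viscosity $\eta$, thermal conductivity $\kappa$ and spin diffusivity $D$ can therefore serve as reference values for more strongly coupled systems, provided the linearized collision operator is inverted with a known error.

The usual inversion expands the distribution in polynomials of the energy. Keeping one polynomial gives the variational relaxation-time approximation (RTA), which is accurate to a few percent in the classical gas [1]. At $T=0$ the operator can be diagonalized [2,3], and the corrections to the RTA reach 25%. Wu computed them numerically for $T\gtrsim0.2T_{\rm F}$ [4], and Kurkjian covered the whole crossover with polynomials adapted to the temperature [5]. Related work treats the Fermi liquid at higher order in the coupling and at finite frequency [6], and the polarized unitary gas [7].

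The solution of Ref. [5] has two limitations. Each truncation is a lower bound with no error estimate. Moreover, the error decays only as $1/n^2$ in the degenerate limit, where the RTA is least accurate. Højgaard Jensen, Smith and Wilkins showed how to construct upper bounds [8], but this needs a quantitative lower bound on the collision operator. Explicit bounds of that kind exist for classical gases [9]. For Fermi–Dirac statistics, coercivity is known at a fixed equilibrium [10], and we know of no estimate that is uniform down to $T=0$.

Here we prove such an estimate in the three transport channels, with explicit constants. It turns any trial function, including those of Ref. [5], into a two-sided bound. It also yields a basis in which the error after $n$ steps is at most $(C/n)^n$ times the error of the RTA, with $C$ independent of temperature.

The derivation reduces the collision integral to three elementary quadratic forms and then uses the log-concavity of the thermal weights. All statements concern the kinetic equation of Ref. [5], which holds to leading order in the scattering length $a_s$. All numbers derived below are evaluations of closed expressions.

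## I. Collision operator of a weakly interacting Fermi gas

### A. Kinetic equation and collision times

We set $\hbar=k_{\rm B}=1$. Energies are in units of $T$, momenta in units of $\sqrt{2mT}$, and rates in units of $1/\tau=2ma_s^2T^2/\pi$. Let $\mu$ be the reduced chemical potential of the ideal gas, $\epsilon=p^2$ and $x=\epsilon-\mu$. Define

$$
n=1-\bar n=\frac1{1+e^x},\qquad h=n\bar n,\qquad w=\sqrt h=\frac1{2\cosh(x/2)}. \tag{1}
$$

The function $w$ is log-concave. Equilibrium collisions are distributed according to

$$
d\mathcal W=\frac2{\pi^2}\,W\,\delta(\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4)\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\prod_i d^3p_i, \tag{2}
$$

where $W=w_1w_2w_3w_4=n_1n_2\bar n_3\bar n_4$. The damping rate $\Gamma(\epsilon)$ and the density and spin collision operators of Ref. [5], $\mathcal M_+=\Gamma+E-2S$ and $\mathcal M_-=\Gamma-E$, are defined by

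$$
\begin{aligned}
\int d^3p\,h\,\Gamma\phi^2&=\int d\mathcal W\,\phi_1^2,\\
\int d^3p\,h\,\phi\mathcal M_+\phi&=\frac14\int d\mathcal W\,(\phi_1+\phi_2-\phi_3-\phi_4)^2,\\
\int d^3p\,h\,\phi\mathcal M_-\phi&=\frac14\int d\mathcal W\,\big[(\phi_1-\phi_2)^2+(\phi_3-\phi_4)^2\big].
\end{aligned}\tag{3}
$$

Each transport coefficient involves one partial wave, $\phi=p^lP_l(\cos\vartheta)f(\epsilon)$, with scalar product

$$
(f,g)=\frac12\int_0^\infty d\epsilon\,\epsilon^{l+1/2}\,h\,fg. \tag{4}
$$

It is fixed by a reduced collision time

$$
t=\frac{(X,f)}{(X,X)},\qquad \mathcal Mf=X, \tag{5}
$$

as follows [5].

| Channel | $\mathcal M$ | $l$ | Source $X$ | Coefficient |
|---|---|---|---|---|
| Viscosity | $\mathcal M_+$ | 2 | $1$ | $\eta=P\,\tau t_\eta$ |
| Heat | $\mathcal M_+$ | 1 | $\epsilon-(\epsilon,1)/(1,1)$ | $\kappa=\frac{\rho T}{m}\frac{(X,X)}{(1,1)}\,\tau t_\kappa$ |
| Spin | $\mathcal M_-$ | 1 | $1$ | $D=\frac1m(\partial P/\partial\rho)_T\,\tau t_D$ |

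Here $\rho$ is the density and $P$ the ideal-gas pressure. In the heat channel, momentum conservation gives $\mathcal M1=0$, and $(X,1)=0$. The RTA is $t^0=(X,X)/(X,\mathcal MX)$.

### B. Explicit form of the three channels

We label the particles so that $\epsilon_1$ is the smallest energy:

$$
\epsilon_1=s,\qquad\epsilon_3=s+a,\qquad\epsilon_4=s+b,\qquad\epsilon_2=s+a+b.
$$

Put $e_i=\epsilon_i-s$, $f_i=f(\epsilon_i)$, $\Delta f=f_1+f_2-f_3-f_4$, and

$$
\langle F\rangle=\int_0^\infty ds\int_0^\infty da\int_0^\infty db\,\sqrt s\,W\,F. \tag{6}
$$

The angular integrals are performed in Appendix A. They give

$$
N[f]\equiv(f,\Gamma f)=\Big\langle\sum_i\epsilon_i^lf_i^2\Big\rangle,\qquad Q[f]\equiv(f,\mathcal Mf)=\langle q\rangle, \tag{7}
$$

with

$$
q_\eta=\frac{s^2}5\Big[4\sum_if_i^2+(\Delta f)^2\Big]+2s\sum_ie_if_i^2+3ab\,f_2^2+d_3^2-d_3d_4+d_4^2, \tag{8}
$$

$$
q_\kappa=\frac s3\sum_{i<j}(f_i-f_j)^2+a(f_2-f_3)^2+b(f_2-f_4)^2, \tag{9}
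$$

$$
q_D=\sum_i\epsilon_if_i^2+\frac{2s}3(f_1f_2+f_3f_4). \tag{10}
$$

In Eq. (8), $d_3=a(f_2-f_3)$ and $d_4=b(f_2-f_4)$. The temperature enters only through $W$.

### C. Comparison with the damping rate across temperatures

Let $\mathcal H$ be the Hilbert space with squared norm $N[f]$. In the heat channel we restrict it to functions with $(1,\Gamma f)=0$, so that $N[f]=\min_cN[f-c]$.

Our main result is that **for every $\mu\in\mathbb R$ and every $f\in\mathcal H$,**

$$
\boxed{\ \alpha\,N[f]\le Q[f]\le\beta\,N[f]\ } \tag{11}
$$

with the following constants.

| Channel | $\alpha$ | $\beta$ | $\xi=(\beta+\alpha)/(\beta-\alpha)$ |
|---|---|---|---|
| Viscosity | $1/2$ | $1$ | $3$ |
| Heat | $1/10$ | $1$ | $11/9$ |
| Spin | $8/9$ | $4/3$ | $5$ |

The proof is in Appendix B. It follows that $A=\Gamma^{-1}\mathcal M$ is self-adjoint on $\mathcal H$ with spectrum in $[\alpha,\beta]$.

In Appendix C we prove in addition that the Hilbert–Schmidt norm of $1-A$ obeys

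$$
\|1-A\|_{\rm HS}\le H, \tag{12}
$$

where $H$ does not depend on $\mu$.

## II. The hydrodynamic limit

### A. Upper and lower bounds

For a trial function $g$ with $N[g]<\infty$, define the residual $r=X-\mathcal Mg$ and

$$
J[g]=\frac{2(X,g)-Q[g]}{(X,X)},\qquad R[g]=\frac{(r,\Gamma^{-1}r)}{(X,X)}. \tag{13}
$$

Completing the square gives $t-J[g]=Q[f-g]/(X,X)$, where $f$ solves Eq. (5). The function $\Gamma^{-1}r=A(f-g)$ belongs to $\mathcal H$, and $Q[f-g]$ is the expectation of $A^{-1}$ in it. Equation (11) therefore yields

$$
J[g]+\frac{R[g]}\beta\ \le\ t\ \le\ J[g]+\frac{R[g]}\alpha. \tag{14}
$$

This is a bound of the type introduced in Ref. [8], now with explicit constants at all temperatures. Applied to a polynomial solution of Ref. [5], it supplies a rigorous error bar.

### B. A basis with uniform convergence

We start from the RTA solution $g_0=t^0X$ and its rescaled residual $v_0=\Gamma^{-1}(X-\mathcal Mg_0)$, and set

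$$
K_n={\rm span}\{X,\ v_0,\ Av_0,\ \dots,\ A^{n-1}v_0\},\qquad t^n=\max_{g\in K_n}J[g]. \tag{15}
$$

The superscript on $t^n$ denotes the order. Each new basis function costs one application of the collision operator. At every temperature,

$$
\boxed{\ 0\le t-t^n\le(t-t^0)\,\min\Big\{\frac1{\mathsf T_n(\xi)^2},\ \Big(\frac Cn\Big)^n\Big\}\ } \tag{16}
$$

where $\mathsf T_n$ is the Chebyshev polynomial and $C=4H^2/\alpha^2$.

Given Eqs. (11) and (12), this follows from the standard analysis of conjugate gradients [11,12], a method also used for classical transport coefficients [13]. For any polynomial $\Pi$ of degree at most $n$ with $\Pi(0)=1$, there is a $g\in K_n$ such that $f-g=\Pi(A)(f-g_0)$. Hence $t-t^n\le(t-t^0)\max_{{\rm spec}A}\Pi^2$.

For the first bound, choose $\Pi(y)=\mathsf T_n\big(\frac{\beta+\alpha-2y}{\beta-\alpha}\big)/\mathsf T_n(\xi)$.

For the second, let $b_j$ be the eigenvalues of $1-A$ in order of decreasing modulus, and choose $\Pi(y)=\prod_{j\le n}[1-y/(1-b_j)]$. This polynomial vanishes on the first $n$ eigenvalues of $A$. On the rest of the spectrum, $|\Pi|\le\prod_{j\le n}2|b_j|/\alpha$. The arithmetic–geometric mean inequality gives $\prod_{j\le n}b_j^2\le(H^2/n)^n$, which completes the proof.

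Equation (16) also brackets the exact value using the lower bounds alone. For $n\ge1$,

$$
t^n\le t\le t^n+\frac{t^n-t^0}{\mathsf T_n(\xi)^2-1}. \tag{17}
$$

The guaranteed reduction of the RTA error, $\mathsf T_n(\xi)^2$, is at least:

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\eta$ | 9 | 289 | 9801 | $3.3\times10^5$ |
| $\kappa$ | 1.49 | 3.95 | 13.2 | 47 |
| $D$ | 25 | 2401 | $2.3\times10^5$ | $2.3\times10^7$ |

### C. The Fermi liquid limit

For $\mu\to\infty$, the damping rate tends to $\Gamma_0=\pi^2+x^2$, and Eq. (5) becomes

$$
(1-\lambda\mathcal S)f^{(0)}=\frac{X_0}{\Gamma_0},\qquad
\mathcal Sf(x)=\frac1{\Gamma_0(x)w(x)}\int_{-\infty}^\infty dy\,\frac{(x-y)\,w(y)f(y)}{\sinh[(x-y)/2]}. \tag{18}
$$

For $(\eta,\kappa,D)$ respectively, $X_0=(1,x,1)$ and $\lambda=(\frac15,\frac13,-\frac13)$. The operator $\mathcal S$ is the mean of $f(x_3)$ at fixed $x_1$. Hence $f^{(0)}=\sum_k\lambda^k\mathcal S^k(X_0/\Gamma_0)$ is bounded and has the parity of $X_0$.

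It is known [2,3] that $\mathcal S$ has polynomial eigenfunctions of degree $j-1$, with eigenvalues $2/[j(j+1)]$, and that

$$
t=\frac\nu{\pi^2}\sum_j\frac{2j+1}{j(j+1)\,[\,j(j+1)-2\lambda\,]}. \tag{19}
$$

For $\eta$ and $D$, $j$ is odd and $\nu=1$. For $\kappa$, $j$ is even and $\nu=3$. This solvable limit lets us compare the two bases.

With $k$ polynomials of the relevant parity, one obtains the first $k$ terms of the sum. The remainder is asymptotic to $1/(8k^2)$.

In our basis, $v_0$ is $X_0/\Gamma_0$ with its component along $X_0$ removed. Let $M_k=\sum'(2j+1)/[j(j+1)]^{k+2}$, where the prime omits the first term. The first step gives

$$
t^1-t^0=\frac\nu{\pi^2}\frac{M_0^2}{M_0-2\lambda M_1},\qquad
R=\frac\nu{\pi^2}\frac{4\lambda^2M_0(M_0M_2-M_1^2)}{(M_0-2\lambda M_1)^2}. \tag{20}
$$

By partial fractions, $(M_0,M_1,M_2)$ equals

$$
\Big(\tfrac{\pi^2}{12}-\tfrac34,\ \ \zeta(3)-\tfrac{\pi^2}{12}-\tfrac38,\ \ \tfrac{7\pi^4}{720}-2\zeta(3)+\tfrac{\pi^2}6-\tfrac3{16}\Big)\quad\text{for odd }j,
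$$

$$
\Big(\tfrac{31}{36}-\tfrac{\pi^2}{12},\ \ \zeta(3)+\tfrac{\pi^2}{12}-\tfrac{437}{216},\ \ \tfrac{6475}{1296}-\tfrac{7\pi^4}{720}-2\zeta(3)-\tfrac{\pi^2}6\Big)\quad\text{for even }j.
$$

| | $t^1/t^0$ | Bounds (14) on $t/t^0$ | Ref. [5] |
|---|---|---|---|
| $\eta$ | 1.07931 | 1.07931 to 1.07933 | 1.079 |
| $\kappa$ | 1.25333 | 1.25337 to 1.25371 | 1.253 |
| $D$ | 1.12361 | 1.12364 to 1.12367 | 1.124 |

In each channel, one added function is more accurate than forty polynomials.

The limit also shows that the spin constants in Eq. (11) are optimal. The ratio $Q/N$ tends to $8/9$ for $f=x$ and to $4/3$ for $f=1$.

### D. First correction to the Fermi liquid

Reference [5] leaves the corrections of relative order $\theta=T/T_{\rm F}$ undetermined. Inserting $g=f^{(0)}$ in Eq. (14), we prove in Appendix D that

$$
t=t|_{\theta=0}\,\big[1+c\,\theta+O(\theta^2)\big],\qquad
c=\frac{\langle a\,\Phi\rangle_0}{\int dx\,hX_0f^{(0)}}>0. \tag{21}
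$$

Here $\langle F\rangle_0=\int_{-\infty}^\infty dx_1\int_0^\infty da\int_0^\infty db\,WF$. With $f_i=f^{(0)}(x_i)$,

$$
\Phi_\eta=(\Delta f)^2,\qquad
\Phi_\kappa=(f_1-f_2-f_3+f_4)^2,\qquad
\Phi_D=(f_1+f_2)^2+(f_3+f_4)^2. \tag{22}
$$

The thermodynamic prefactors of Sec. I A have relative corrections $O(\theta^2)$, so the same $c$ applies to $\eta T^2$, $\kappa T$ and $DT^2$.

Dy and Pethick obtained the linear corrections to $\kappa$ and $D$ of a Fermi liquid [14]. Finite-temperature corrections to $\eta$ were discussed by Emery, as reviewed in Ref. [15]. What we add is the remainder estimate and the following consequence for the RTA.

The slopes of $t^0$ are

$$
c_\eta^0=0,\qquad c_\kappa^0=\frac{675\,\zeta(5)}{2\pi^4}\simeq3.59,\qquad c_D^0=\frac{27\,\zeta(3)}{2\pi^2}\simeq1.64. \tag{23}
$$

The RTA thus misses the linear term of the viscosity entirely, and

$$
\frac\eta{\eta^0}=\frac\eta{\eta^0}\Big|_{\theta=0}\big[1+c_\eta\theta+O(\theta^2)\big],\qquad c_\eta>0.09. \tag{24}
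$$

The ratio first rises above its Fermi liquid value $1.079$, although its classical value is $1.016$ [1,5]. It is therefore not monotonic, and the zero-temperature result does not bound the error of the RTA.

### E. The Boltzmann gas limit

For $z=e^\mu\to0$, we have $W\sim z^2e^{-2s-a-b}$. With $f=X$, the normalized averages of Eqs. (8)–(10) are $12$, $8$ and $8$. In units of $\tau/2z$, the RTA collision times are then

$$
\frac5{4\sqrt2},\qquad\frac{15}{8\sqrt2},\qquad\frac3{4\sqrt2}.
$$

The first two agree with Ref. [5]. The third is printed there as $3\sqrt2/4$, but the asymptote $0.57\sqrt\theta$ quoted there for the reduced diffusivity agrees with our value.

The same averages give $Q/N=48/79$ for the viscosity. For the heat channel they give $448/1153$, with $f$ equal to $\epsilon$ minus its $\Gamma$-weighted mean. The uniform constants $\alpha_\eta$ and $\alpha_\kappa$ therefore cannot exceed $0.61$ and $0.39$.

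## Conclusion

The collision operator of the weakly interacting Fermi gas is comparable to its damping rate, with explicit constants that do not depend on temperature. This replaces an algebraically convergent sequence of lower bounds by a solution that converges faster than exponentially and is bounded on both sides throughout the crossover. It also controls the first correction to the Fermi liquid limit.

We have not tabulated the new expansion at intermediate temperatures, evaluated the constant $C$, or optimized $\alpha_\kappa$. Extensions to polarized gases and to the next order in $a_s$ remain open.

## Appendix A: Angular integration

Angular reductions of this type are used in other quantum kinetic problems [16]. We give the derivation needed here.

The forms (3) are invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. We may thus take $\epsilon_1$ to be the smallest energy, at the cost of a factor 4.

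Fix the four energies and let $K$ be one of $|\mathbf p_1+\mathbf p_2|$, $|\mathbf p_1-\mathbf p_3|$ or $|\mathbf p_1-\mathbf p_4|$. The integral $\int d^3p\,\delta(p^2-\epsilon)\,\delta((\mathbf K-\mathbf p)^2-\epsilon')$ equals $\pi/2K$ when $K$, $\sqrt\epsilon$ and $\sqrt{\epsilon'}$ form a triangle, and vanishes otherwise. The angular measure is therefore $\pi^3dK$ on the intersection of two triangle intervals.

This intersection is $[p_j-p_1,\,p_j+p_1]$, where $j$ is the partner of particle 1 in $K$. For $j=2$, this follows from $\epsilon_3\epsilon_4-\epsilon_1\epsilon_2=ab\ge0$. For $j=3$, it follows from $p_2+p_4\ge p_1+p_3$ and $p_2^2-p_4^2=p_3^2-p_1^2$. The case $j=4$ is symmetric.

The total angular weight is $2\pi^3\sqrt s$, and $K=p_j+yp_1$ with $y$ uniform on $[-1,1]$. Hence

$$
\mathbf p_1\cdot\mathbf p_j=\pm\Big[yp_1p_j-\frac s2(1-y^2)\Big],
$$

with the upper sign for $j=2$ and the lower sign for $j=3,4$. Its mean is $\mp s/3$, and its mean square is $s\epsilon_j/3+2s^2/15$. The conservation laws give

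$$
\mathbf p_3\cdot\mathbf p_4=\mathbf p_1\cdot\mathbf p_2,\qquad
\mathbf p_2\cdot\mathbf p_3=\mathbf p_1\cdot\mathbf p_4+a,\qquad
\mathbf p_2\cdot\mathbf p_4=\mathbf p_1\cdot\mathbf p_3+b.
$$

Let $G_{ij}$ be the angular mean of $(p_ip_j)^lP_l(\cos\vartheta_{ij})$. Then $G_{ii}=\epsilon_i^l$, and:

| | $G_{12}$ | $G_{34}$ | $G_{13}=G_{14}$ | $G_{23}$ | $G_{24}$ |
|---|---|---|---|---|---|
| $l=1$ | $-\frac s3$ | $-\frac s3$ | $\frac s3$ | $\frac s3+a$ | $\frac s3+b$ |
| $l=2$ | $\frac{s^2}5$ | $\frac{s^2}5-\frac{ab}2$ | $\frac{s^2}5$ | $\frac{s^2}5+a^2-\frac{ab}2$ | $\frac{s^2}5+b^2-\frac{ab}2$ |

By the addition theorem, $\phi_i\phi_j$ averages to $G_{ij}f_if_j/(2l+1)$. Expanding the squares in Eq. (3), regrouping, and dividing by $4\pi/(2l+1)$ gives Eqs. (7)–(10).

## Appendix B: Proof of Eq. (11)

We use throughout the symmetry of $\langle\cdot\rangle$ under $(a,3)\leftrightarrow(b,4)$.

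For $\sigma\ge0$, we call $W\,\mathbf 1_{s>\sigma}\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\prod_id\epsilon_i$ the *cutoff measure*, with $s=\min_i\epsilon_i$. Since $s^{3/2}=\frac32\int_0^s\sqrt\sigma\,d\sigma$, the weight in $\langle sF\rangle$ is a positive superposition of cutoff measures.

### 1. Upper bounds and the spin channel

Let $I_{1j}=\int d\mathcal W\,\phi_1\phi_j$. At fixed momentum and energy transfer, the pairs $(\mathbf p_1,\mathbf p_4)$ and $(\mathbf p_3,\mathbf p_2)$ are independent and identically distributed. Therefore

$$
0\le\int d\mathcal W\,(\phi_1\pm\phi_4)(\phi_3\pm\phi_2)=2(I_{13}\pm I_{12}).
$$

Thus $|I_{12}|\le I_{13}$. The form of $\mathcal M_+$ is $I_{11}+I_{12}-2I_{13}\le I_{11}$, which proves $\beta_\eta=\beta_\kappa=1$.

The same argument applies to $f$ in each cutoff measure, at fixed energy transfer. There,

$$
0\le I_{11}+I_{12}-2I_{13}\le I_{11}+3I_{12},
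$$

and $I_{12}\le I_{11}$ by the Cauchy–Schwarz inequality. Superposing the cutoffs gives

$$
-\tfrac13\Big\langle s\sum_if_i^2\Big\rangle\le2\big\langle s(f_1f_2+f_3f_4)\big\rangle\le\Big\langle s\sum_if_i^2\Big\rangle.
$$

Since $s\le\epsilon_i$, Eq. (10) yields $\frac89N\le Q\le\frac43N$.

### 2. Two inequalities for the thermal weight

For any function $F\ge0$ and $k=1,2$, we claim that

$$
\langle a^kF(\epsilon_3)\rangle\le\tfrac23\big\langle k\,s\,a^{k-1}F(\epsilon_3)+s\,(a+b)^{k-1}F(\epsilon_2)\big\rangle, \tag{B1}
$$

$$
\langle ab\,F(\epsilon_2)\rangle\ge\tfrac16\big\langle(a+b)^2F(\epsilon_2)\big\rangle. \tag{B2}
$$

In this paragraph $w$, $h$ and $n$ are viewed as functions of $\epsilon$. Fix the argument $\epsilon$ of $F$ and put $e=\epsilon-s$. The weights with which $\epsilon$ occurs as $\epsilon_3$ and as $\epsilon_2$ are

$$
\Lambda_3=w(s)w(\epsilon)\int_0^\infty db\,w(s+b)w(\epsilon+b),\qquad
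\Lambda_2=w(s)w(\epsilon)\int_0^eda\,w(s+a)w(\epsilon-a).
$$

Log-concavity gives $w(s+a)w(\epsilon-a)\ge w(s)w(\epsilon)$, so $\Lambda_2\ge e\,h(s)h(\epsilon)$.

Next, $(\ln w)'=n-\frac12$ and $\bar n_4\le\bar n_2$. At fixed $\epsilon_3=\epsilon$ and $b$, this gives

$$
-\partial_sW=(1-n_1-n_4)W\le\bar n_1\,n_1n_2\bar n_3\bar n_4\le h_1\bar n_3h_2.
$$

Since $\int_0^\infty db\,h(\epsilon+b)=n(\epsilon)$, we obtain $-e\,\partial_s\Lambda_3\le e\,h(s)h(\epsilon)\le\Lambda_2$. Equation (B1) now follows from the integration by parts

$$
\int_0^\epsilon ds\,\sqrt s\,e^k\Lambda_3=\frac23\int_0^\epsilon ds\,s^{3/2}e^{k-1}\big(k\Lambda_3-e\,\partial_s\Lambda_3\big).
$$

For Eq. (B2), fix $s$ and $a+b$. Both $ab$ and $w_3w_4$ decrease with $|a-b|$. By Chebyshev's correlation inequality, the weighted mean of $ab$ is at least its unweighted mean, which is $(a+b)^2/6$.

### 3. The viscosity channel

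Subtract $\frac12\sum_i(s+e_i)^2f_i^2$ from Eq. (8). Drop the nonnegative terms $\frac3{10}s^2\sum_i f_i^2$, $\frac15s^2(\Delta f)^2$ and $d_3^2-d_3d_4+d_4^2$. This leaves

$$
Q-\tfrac12N\ge\big\langle2sa\,f_3^2+s(a+b)f_2^2\big\rangle-\big\langle a^2f_3^2\big\rangle+\Big\langle\big[3ab-\tfrac12(a+b)^2\big]f_2^2\Big\rangle.
$$

By Eq. (B1) with $k=2$, the second average is at most $2/3$ of the first. By Eq. (B2), the third is nonnegative. Hence $Q\ge N/2$.

### 4. The heat channel

We use three known facts.

- **Efron's theorem [17].** Let $Y_1,Y_2,Y_3$ be independent with log-concave densities, and let $\Psi$ be nondecreasing in each argument. Then $\mathbb E[\Psi(Y_1,Y_2,Y_3)\mid\sum_iY_i=y]$ is nondecreasing in $y$.
- **Prékopa's theorem [18].** Marginals of log-concave functions are log-concave.
- **Lipschitz contraction [19].** Let $\mathcal P$ be a self-adjoint Markov operator for a law of finite variance on the line. If $\mathcal P$ maps 1-Lipschitz functions to $k$-Lipschitz functions, then $\mathbb E[f\,\mathcal Pf]\le k\,\mathbb E f^2$ for all centered $f$.

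The last fact holds because $\|\mathcal P^nf\|=O(k^n)$ for centered Lipschitz $f$. Their spectral measures then lie in $[-k,k]$, and such functions are dense.

Give $(\sigma,s,a,b)$ the probability density proportional to $\sqrt\sigma\,\mathbf 1_{0<\sigma<s}\,W$. Expectations of functions of the energies are then proportional to $\langle s\,\cdot\,\rangle$. Define

$$
u=\frac12\sum_if_i,\qquad V=\sum_if_i^2-u^2=\frac14\sum_{i<j}(f_i-f_j)^2.
$$

*Step 1: fixed cutoff.* Both $u$ and $V$ are symmetric in the four energies, so at fixed $\sigma$ we may use the normalized cutoff measure. Let

$$
\mathcal Pf(\epsilon_1)=\tfrac13\,\mathbb E[f_2+f_3+f_4\mid\epsilon_1].
$$

The law of each pair $(\epsilon_1,\epsilon_j)$ is symmetric, so $\mathcal P$ is self-adjoint.

Given $\epsilon_1$, the variables $(\epsilon_3,\epsilon_4,-\epsilon_2)$ are independent log-concave variables conditioned to sum to $\epsilon_1$. If $f$ is 1-Lipschitz, then $\epsilon_3+\epsilon_4-\epsilon_2\pm(f_2+f_3+f_4)$ is nondecreasing in each of them. By Efron's theorem, $\epsilon_1\pm3\mathcal Pf$ is nondecreasing, so $\mathcal Pf$ is $\frac13$-Lipschitz.

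For $f$ centered in this measure, it follows that

$$
\mathbb Eu^2=\mathbb Ef^2+3\,\mathbb E[f\mathcal Pf]\le2\,\mathbb Ef^2\le4\,\mathbb Ef^2-\mathbb Eu^2=\mathbb EV.
$$

Therefore ${\rm Var}(u\mid\sigma)\le\mathbb E[V\mid\sigma]$ for every $f$.

*Step 2: fluctuations of the cutoff.* Given $\sigma$, the density of $s$ is proportional to $\mathbf 1_{s>\sigma}\int da\,db\,W$. The integral is log-concave in $s$ by Prékopa's theorem. As $\sigma$ increases, $s$ therefore increases stochastically and $s-\sigma$ decreases stochastically. Applying this to $s\pm g(s)$ shows that $\mathbb E[g(s)\mid\sigma]$ is 1-Lipschitz whenever $g$ is.

Given $s$, we have $\sigma=sU$, where $U$ has density $\frac32\sqrt U$ on $[0,1]$ and mean $3/5$. The self-adjoint Markov operator $g\mapsto\mathbb E\big[\mathbb E[g\mid\sigma]\mid s\big]$ thus contracts Lipschitz constants by $3/5$. Hence

$$
{\rm Var}\,\mathbb E[g\mid\sigma]\le\tfrac35\,{\rm Var}\,g.
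$$

Given $s$, the variable $\sigma$ is independent of $(a,b)$. Taking $g=\mathbb E[u\mid s]$ gives ${\rm Var}\,\mathbb E[u\mid\sigma]\le\frac35{\rm Var}\,u$. With Step 1, the law of total variance yields

$$
{\rm Var}\,u\le\mathbb EV+\tfrac35{\rm Var}\,u.
$$

Now subtract a constant from $f$ so that $\mathbb Eu=0$, and write $\mathcal V=\langle sV\rangle$. We have shown that

$$
\langle su^2\rangle\le\tfrac52\mathcal V,\qquad\Big\langle s\sum_if_i^2\Big\rangle\le\tfrac72\mathcal V. \tag{B3}
$$

*Step 3: the rest of the norm.* Put $Y=2\langle af_3^2\rangle$ and $Z=2\langle a(f_2-f_3)^2\rangle$. Then

$$
Q=\tfrac43\mathcal V+Z,\qquad N=\Big\langle s\sum_if_i^2\Big\rangle+Y+2\langle af_2^2\rangle.
$$

Equation (B1) with $k=1$ gives

$$
Y\le\tfrac23\Big\langle s\Big(\sum_if_i^2+f_2^2-f_1^2\Big)\Big\rangle.
$$

Let $v=\Delta f/2$ and $d=(f_2-f_1)/\sqrt2$, so that $v^2+d^2\le V$. Then

$$
f_2^2-f_1^2=\sqrt2\,d\,(u+v)\le\big(\tfrac25u^2+\tfrac54d^2\big)+\big(\tfrac12d^2+v^2\big)\le\tfrac25u^2+\tfrac74V.
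$$

With Eq. (B3), we find $Y\le\frac23\big(\frac72+\frac{11}4\big)\mathcal V=\frac{25}6\mathcal V$.

Finally, $f_2^2\le\frac{10}9f_3^2+10(f_2-f_3)^2$ gives

$$
N\le\Big(\frac72+\frac{19}9\cdot\frac{25}6\Big)\mathcal V+10Z\le\frac{40}3\mathcal V+10Z=10\,Q.
$$

Minimizing $N$ over the subtracted constant proves $\alpha_\kappa=1/10$.

## Appendix C: Proof of Eq. (12)

Below, $c_1$ and $c_2$ denote positive constants independent of $\mu$, whose values may change from line to line. Define

$$
\gamma(\epsilon_1)=\tfrac12\sqrt{\epsilon_1}\,\Gamma=\frac1{w_1}\int d\epsilon_3\,d\epsilon_4\,\sqrt s\,w_2w_3w_4,
$$

$$
k_2(\epsilon_1,\epsilon_2)=\int d\epsilon_3\,\sqrt s\,w_3w_4,\qquad
k_3(\epsilon_1,\epsilon_3)=\int d\epsilon_2\,\sqrt s\,w_2w_4.
$$

The map $f\mapsto\epsilon^{l/2}w\sqrt\gamma\,f$ is an isometry into $L^2(d\epsilon)$. Since $|P_l|\le1$, it turns $1-A$ into an integral operator whose kernel is bounded in modulus by $(k_2+2k_3)/\sqrt{\gamma(\epsilon)\gamma(\epsilon')}$.

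This majorant is unchanged when $w$ is multiplied by a constant. For $\mu<1$, the function $w$ equals $e^{(\mu-1)/2}$ times its value at $\mu=1$, up to a factor between $1$ and $4$. It therefore suffices to treat $\mu\ge1$. We use $\frac12e^{-|x|/2}\le w\le e^{-|x|/2}$.

To bound $\gamma$ from below, keep only the collisions with $0\le x_2\le1$ and $x_3,x_4\ge\min(x_1,0)$. This region has area $|x_1|+\frac12$. In it, $s=\min(\epsilon_1,\mu)$ or larger, and $|x_2|+|x_3|+|x_4|\le|x_1|+5$. Thus

$$
\gamma\ge c_1\sqrt{\min(\epsilon,\mu)}\,(1+|x|). \tag{C1}
$$

Since $\epsilon\le\mu(1+|x|)$, this also gives $\Gamma\ge c_1$ for $\mu\ge1$. In particular, $X/\Gamma$ has finite norm at every $\mu$.

In $k_2$, we have $s\le\min(\epsilon_1,\epsilon_2,\mu)(1+|x_3|)$ and $|x_3|+|x_4|\ge|x_1+x_2|$. Analogous bounds hold in $k_3$. Therefore

$$
k_{2,3}(\epsilon,\epsilon')\le c_2\sqrt{\min(\epsilon,\epsilon',\mu)}\;e^{-|x\pm x'|/4}.
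$$

Combining this with Eq. (C1),

$$
\|1-A\|_{\rm HS}^2\le c_2\sum_\pm\int_{\mathbb R^2}dx\,dx'\,\frac{e^{-|x\pm x'|/2}}{(1+|x|)(1+|x'|)}.
$$

The right-hand side is finite by Young's inequality and does not depend on $\mu$.

## Appendix D: Low-temperature expansion

Recall that $1/\mu=\theta+O(\theta^3)$. Let $L=1+\max_i|x_i|$. We have

$$
W/h_1\le4e^{-(|x_2|+|x_3|+|x_4|-|x_1|)/2}.
$$

This is bounded, and it decays exponentially for $|x_3|+|x_4|>2|x_1|$. Hence $\int dx_3\,dx_4\,L^kW/h_1\le c_k(1+|x_1|)^{k+2}$ for each $k$.

### 1. The residual

Extend the functions $\mu^{-l-1/2}\sqrt s\,G_{ij}$ by zero to $s<0$. By Appendix A, each differs from its constant limit, $1$, $\pm\frac13$ or $\frac15$, by $O(L^3/\mu)$. This also holds for $s<0$, because then $L>\mu$.

In the limit, the mean of $f(x_2)$ at fixed $x_1$ is $\mathcal S$ applied to $f(-x)$. On functions with the parity of $X_0$, the limiting operator is therefore $\Gamma_0(1-\lambda\mathcal S)$, as in Eq. (18).

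Since $f^{(0)}$ is bounded, its residual obeys $|r|\le c_2(1+|x|)^5/\mu$ for $\epsilon\ge\mu/2$.

For $\epsilon<\mu/2$, the bounds $|G_{1j}|\le(\epsilon_1\epsilon_j)^{l/2}$ and $s\le\epsilon_1$ show that $\epsilon^{l/2}|r|$ is at most polynomial in $\mu$. In this region $h\le e^{-\mu/2}$, so its contribution is exponentially small.

With $\Gamma\ge c_1$, we conclude that $R[f^{(0)}]=O(\mu^{-2})$. Equation (14) then gives $t=J[f^{(0)}]+O(\mu^{-2})$.

### 2. The linear term

Insert $s=\mu+x_1$ in Eqs. (8)–(10). For $f=f^{(0)}$ or $X_0$, the moment bound above gives

$$
\mu^{-l-1/2}Q=\langle q_0\rangle_0+\frac{\langle q_1\rangle_0}\mu+O(\mu^{-2}).
$$

Here $q_0$ is the coefficient of $s^l$ in $q$ at fixed $a$, $b$ and $f_i$. The next term is $q_1=(l+\frac12)x_1q_0+q'$, where $q'$ is the coefficient of $s^{l-1}$:

$$
q'_\eta=2\sum_ie_if_i^2,\qquad q'_\kappa=a(f_2-f_3)^2+b(f_2-f_4)^2,\qquad q'_D=\sum_ie_if_i^2.
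$$

By parity, $(X,X)$ and $(X,f^{(0)})$ have no relative correction of order $1/\mu$. Thus $c=-\langle q_1\rangle_0/\langle q_0\rangle_0$, where $2\langle q_0\rangle_0=\int dx\,hX_0f^{(0)}$. The same ratio evaluated with $f=X_0$ gives $c^0$.

The particle–hole map $(x_1,x_2,x_3,x_4)\to-(x_2,x_1,x_4,x_3)$ preserves $a$, $b$, $W$ and $q_0$. Averaging over it replaces $x_1$ by $-(a+b)/2$ and each $e_i$ by $(a+b)/2$. It also averages $(f_2-f_3)^2$ with $(f_1-f_4)^2$, and $(f_2-f_4)^2$ with $(f_1-f_3)^2$.

For $\eta$ and $D$, the result is $q_1\to-\frac14(a+b)\Phi$. For $\kappa$, use

$$
\sum_{i<j}(f_i-f_j)^2=(\Delta f)^2+\Phi_\kappa+\Phi'_\kappa,\qquad\Phi'_\kappa=(f_1-f_2+f_3-f_4)^2,
$$

to obtain $q_1\to-\frac14(a\Phi_\kappa+b\Phi'_\kappa)$. In all three cases $\langle q_1\rangle_0=-\frac12\langle a\Phi\rangle_0$, which proves Eq. (21).

### 3. Explicit values

At fixed $a$, the weight $w(x)w(x+a)$ has integral $\mathcal Z=a/[2\sinh(a/2)]$ and variance $(4\pi^2+a^2)/12$. Also, $\int_0^\infty da\,a^k\mathcal Z^2=(k+2)!\,\zeta(k+2)$. The variables $x_1$ and $x_4$ each carry this weight, and the condition $b>0$ contributes a factor $\frac12$. Therefore

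$$
\langle a\rangle_0=3\zeta(3),\qquad\langle a^3\rangle_0=60\zeta(5),\qquad\langle4ab^2\rangle_0=8\pi^2\zeta(3)+40\zeta(5).
$$

For $f=X_0$, we have $\Phi_\eta=0$, $\Phi_\kappa=4a^2$ and $\Phi_D=8$. The denominators $2\langle q_0\rangle_0$ are $32\pi^4/45$ for $\kappa$ and $16\pi^2/9$ for $D$. This gives Eq. (23).

To bound $c_\eta$, take $\psi=x^2-3\pi^2/5$, which satisfies $\mathcal S\psi=\psi/6$ and $\Delta\psi=2ab$. Projecting Eq. (18) on $\psi$ gives

$$
\frac12\int dx\,h\Gamma_0\,\psi f^{(0)}=\frac{30}{29}\cdot\frac12\int dx\,h\psi=-\frac{4\pi^2}{29}.
$$

On even functions, $\langle(\Delta f)^2\rangle_0$ is the quadratic form of $1-\mathcal S$ with weight $h\Gamma_0/2$. Hence

$$
\langle2ab\,\Delta f^{(0)}\rangle_0=-\frac56\cdot\frac{4\pi^2}{29}=-\frac{10\pi^2}{87}.
$$

From Sec. II C, $\int dx\,hf^{(0)}=t_\eta|_{\theta=0}<0.1026$. The Cauchy–Schwarz inequality then yields

$$
c_\eta\ge\frac{(10\pi^2/87)^2}{0.1026\,\big[8\pi^2\zeta(3)+40\zeta(5)\big]}>0.09,
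$$

which proves Eq. (24).
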